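\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Macroscopic Equilibrium under Space-Dependent Intermittence:
From Poisson to L\'evy Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equilibrium of a particle of constant speed whose laminar
phases follow different waiting time distributions in the two halves of a large
box. For Poisson statistics, Grigolini, Mannella and Palatella found numerically
that the population ratio is the square of the ratio of trajectory entropies. We
prove this law and find what replaces it for non-Poisson statistics. With a
common inverse power law of index $\mu$, the exponent $2$ becomes $\mu-2$ for
$2<\mu\le3$, and at strong contrast it is $\min(\mu-2,2)$ for every $\mu>2$. For
$\mu\le2$ the effect disappears. With different indices in the L\'evy regime, the
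ratio grows as a power of the size of the box, and a Riesz equilibrium problem
gives its prefactor and both density profiles.
\end{abstract}

\maketitle

Can an equilibrium distribution reveal how random the underlying trajectories
are? Grigolini, Mannella and Palatella \cite{gmp} examined this question for a
particle that moves at constant speed in a box and reverses its velocity after
laminar phases of exponentially distributed duration. When the mean duration
differs between the two halves $A$ and $B$ of the box, the particles gather on
one side, as in the Maxwell's Demon effect of Zaslavsky \cite{zaslavsky}. The
populations were found to obey
\begin{equation}
N(A)/N(B)=[h_E(A)/h_E(B)]^2 ,
\label{old}
\end{equation}
where the external entropy $h_E$ is a fixed entropy per drawing divided by the
mean duration. The evidence was numerical, supported by a balance argument. It
was also suggested there that the effect extends to inverse power laws, and that
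its essential ingredient is a difference between the mean durations, one of which
may be infinite.

Several neighboring problems are by now understood. If the reversal rate depends
on the current position, rather than on the position at the last reversal, the
equilibrium at constant speed is uniform \cite{schnitzer,monthus}. So is that of
a homogeneous L\'evy walk between reflecting walls \cite{dybiec}. Heterogeneous
L\'evy walks have been studied with space-dependent rests \cite{kaminska}, and in
contact with a subdiffusive medium on the infinite line \cite{korabel}. For L\'evy
jumps of fixed index, a width chosen before the jump amounts to a change of clock
\cite{srokowski}. The closest mathematical model is the oscillating random walk
\cite{kemperman}, whose step distribution depends on the sign of the position.
Its recurrence with heavy tails \cite{menshikov} and its diffusive limit
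\cite{peigne} are known, and Vysotsky \cite{vysotsky} has expressed its invariant
measure through ladder heights. We borrow from this literature the idea of
following the overshoots at the border. The oscillating walk, however, has no
walls, no flight times and no alternation of signs. To our knowledge, the
equilibrium of the model of Ref.~\cite{gmp} has not been found for
non-exponential distributions.

Here we find it in all three regimes: finite variance, infinite variance and
infinite mean. The alternation of signs produces a push at the border, because a
flight across it and the flight back have different mean lengths. We prove that
this push changes the populations when both variances are finite, and becomes
irrelevant as soon as one of them diverges. We also prove that a difference
between the mean durations is neither necessary nor sufficient for the effect.

We set the speed equal to one and treat time as continuous. The box is $[0,L]$,
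and $A$ and $B$ are its left and right halves. A laminar phase, or flight, that
begins in the portion $j=A,B$ has a duration $X$ drawn from a density $\psi_j$.
It lasts for that time wherever the particle goes, the collisions with the walls
being elastic. The velocity is then reversed and a new duration is drawn. The
population $N(j)$ is the long-time fraction of time spent in $j$. We denote by
$m_j$ and $s_j^2$ the mean and variance of $\psi_j$, by $\Psi_j(t)$ the
probability that $X>t$, and by $\phi_j(k)$ the average of $e^{ikX}$. Thus
$h_E(A)/h_E(B)=m_B/m_A$. We assume throughout that $\psi_j>0$ on $[0,\infty)$
and that, for some constant $\kappa$,
\begin{equation}
|d\ln\psi_j/dt|\le\kappa .
\label{reg}
\end{equation}
This covers the exponential and the inverse power law proposed in
Ref.~\cite{gmp},
\begin{equation}
\psi(t)=(\mu-1)\,T^{\mu-1}/(T+t)^{\mu},\qquad \mu>1 .
\label{pareto}
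\end{equation}
Below, $c$ and $C$ are positive constants independent of $L$. The symbol $\simeq$
means that the ratio of two quantities tends to one, and $\asymp$ that it stays
between two positive constants.

Our first result concerns two finite variances. Let a particle on a half-line
filled with the medium $j$ begin a flight toward the end point from a distance
$u$. Let $Q_j(u,w)$ be the density of the distance $w$ by which it eventually
overshoots that point. There is exactly one pair of probability densities with
\begin{equation}
f_B(w)=\int_0^\infty\! f_A(u)Q_A(u,w)\,du,\qquad
f_A(w)=\int_0^\infty\! f_B(u)Q_B(u,w)\,du .
\label{chain}
\end{equation}
They describe the depth at which the particle first turns after entering each
portion. The sum $\omega$ of their means is finite and exceeds both $m_A$ and
$m_B$. As $L\to\infty$,
\begin{equation}
\frac{N(A)}{N(B)}\to\frac{D_B}{D_A}\,\frac{\omega-m_A}{\omega-m_B},
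\qquad D_j=\frac{s_j^2}{2m_j},
\label{finite}
\end{equation}
where $D_j$ is the diffusion coefficient. If $\psi_A$ is exponential with rate
$\lambda$, then for every $\psi_B$
\begin{equation}
\omega=m_B+s_B\,\langle e^{-\lambda X}\rangle_B\,
\exp\left[-\frac{\lambda}{\pi}\int_0^\infty
\frac{\ln(1-|\phi_B(k)|^2)}{\lambda^2+k^2}\,dk\right].
\label{closed}
\end{equation}

Our second result concerns the L\'evy regime. Suppose that each distribution
either has a finite variance, in which case we put $\alpha_j=2$, or has the tail
$\Psi_j(t)\simeq(T_j/t)^{\alpha_j}$ with $1<\alpha_j\le2$. For
Eq.~(\ref{pareto}) with $2<\mu\le3$ we have $\alpha=\mu-1$. Define
\begin{equation}
\epsilon_j\equiv1-|\phi_j(\pi/L)|^2\simeq
\begin{cases}
s_j^2(\pi/L)^2, & \text{finite variance},\\[2pt]
2T_j^2(\pi/L)^2\ln L, & \text{infinite variance, }\alpha_j=2,\\[2pt]
\dfrac{\pi\,(\pi T_j/L)^{\alpha_j}}{\Gamma(\alpha_j)\sin(\pi\alpha_j/2)},
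& \alpha_j<2 .
\end{cases}
\label{eps}
\end{equation}
Let at least one variance be infinite, and name the portions so that $s_B=\infty$
and $\delta\equiv\alpha_A-\alpha_B\ge0$. Then, as $L\to\infty$,
\begin{equation}
\frac{N(A)}{N(B)}\simeq I_\delta\,\frac{m_A\,\epsilon_B}{m_B\,\epsilon_A},
\qquad
I_\delta=\min_\nu\;2\sum_{n\ge1}n^{-\delta}|\hat\nu(n)|^2 .
\label{levy}
\end{equation}
The minimum runs over the probability measures on the arc
$\pi/2\le\theta\le3\pi/2$, and $\hat\nu(n)=\int e^{in\theta}d\nu$. The constant
depends on $\delta$ alone, with $I_0=1$ and $\ln2\le I_\delta\le1$. For $\delta=0$
the limiting distribution within each portion is uniform. For $\delta>0$, in the
variable $\theta=\pi x/L$, the distribution within $B$ converges weakly to the
minimizer $\nu_*$, folded about $\theta=\pi$. The distribution within $A$
converges weakly to a density proportional to
\begin{equation}
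I_\delta-\int R_\delta(\theta-\theta')\,d\nu_*(\theta'),\qquad
R_\delta(\theta)=2\sum_{n\ge1}n^{-\delta}\cos n\theta .
\label{profile}
\end{equation}

Our third result is that, if either mean is infinite, the long-time distribution
is exactly uniform for every $L$.

These results settle the case of the inverse power law. Take Eq.~(\ref{pareto})
with the same $\mu$ on both sides and $T_B/T_A=r$. For $\mu>2$, $r$ is the entropy
ratio $h_E(A)/h_E(B)$. Let $F(r)$ be the limit of $N(A)/N(B)$ as $L\to\infty$.
Then
\begin{equation}
F(r)=1\quad(\mu\le2),\qquad F(r)=r^{\mu-2}\quad(2<\mu\le3).
\label{law}
\end{equation}
For $\mu>3$, $F$ is not a pure power. At weak contrast
\begin{equation}
\lim_{r\to1}\frac{\ln F(r)}{\ln r}=\frac{2(\mu-2)}{\mu-1},
\label{weak}
\end{equation}
while at strong contrast, $r\to\infty$,
\begin{equation}
F(r)\asymp r^{\mu-2}\quad(3<\mu<4),\qquad
F(r)\asymp r^2/\ln r\quad(\mu=4),\qquad
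F(r)\asymp r^2\quad(\mu>4).
\label{strong}
\end{equation}

To prove these statements we unfold the motion. We set $z=x$ when the velocity is
positive and $z=-x$ when it is negative, modulo $2L$. On this circle $z$ grows at
unit speed, the walls disappear, and a reversal is the map $z\to-z$. Each portion
becomes an arc of length $L$, invariant under this map, and we keep the names $A$
and $B$ for the arcs. A flight that starts at $z$ ends at $y=z+X$, and the next
one starts at $-y$. The transition density of this chain is bounded below by a
positive constant, so the chain is ergodic. We call $\rho_j$ the restriction of
its stationary distribution to the arc $j$, and $p_j>0$ the mass of $\rho_j$.
Stationarity means that, for every bounded $g$,
\begin{equation}
\langle g(z)\rangle=\langle g(-y)\rangle .
\label{stat}
\end{equation}

The third result is now immediate. A flight, or a part of one, of duration $X$
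spends in a set $E$ a time that differs from $X|E|/(2L)$ by at most $2L$. A
positive fraction of the flights starts in each portion. If one mean is infinite,
the law of large numbers shows that the number of flights begun before time $t$
is $o(t)$ almost surely. The time spent in $E$ is therefore $t|E|/(2L)+o(t)$.

From now on both means are finite. By the ergodic theorem, the distribution of
the particle on the circle is proportional to $\Theta_A+\Theta_B$, where
\begin{equation}
\Theta_j(g)=\Big\langle 1_j(z)\int_0^X g(z+t)\,dt\Big\rangle
\label{theta}
\end{equation}
and $1_j$ is the indicator of the arc. The measure $\Theta_j$ has mass $m_jp_j$.

We call a flight \emph{crossing} if it leaves the arc in which it starts, whether
or not it comes back. The crossing flights cut the trajectory into
\emph{sojourns}. A sojourn in $j$ consists of $\ell$ flights, of which only the
last is crossing. Its depth $u$ is the distance that the preceding flight has
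covered beyond the last border it passed. Since the arcs are invariant under
reversal, the turning points of a sojourn can be represented as
\begin{equation}
u,\quad u-X_1,\quad u-X_1+X_2,\quad u-X_1+X_2-X_3,\ \ldots,
\label{zigzag}
\end{equation}
with independent durations of density $\psi_j$, stopped on leaving $(0,L)$. The
overshoot $w$ beyond this interval, reduced modulo $L$, is the depth of the next
sojourn. Let $J_j$ be the probability that a flight is crossing and starts in
$j$. By stationarity, $J_j$ is also the probability that a flight is crossing and
ends in $j$. Moreover $p_j=J_j\langle\ell\rangle_j$, the average being over the
sojourns in $j$.

The estimate on which the L\'evy regime rests is that crossings are rare:
\begin{equation}
\langle\ell\rangle_j\ge c\,\epsilon_j^{-1/2},\qquad\text{that is,}\qquad
J_j\le C\,p_j\,\epsilon_j^{1/2}.
\label{rare}
\end{equation}
We drop the index $j$ while proving it. In each of the three cases of
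Eq.~(\ref{eps}), direct integration of the tail gives
\begin{equation}
\langle\min(X/L,X^2/L^2)\rangle\le C\epsilon .
\label{trunc}
\end{equation}
By Eq.~(\ref{reg}), lengthening a flight by one unit multiplies its probability
density by at least $e^{-\kappa}$. Hence a fraction at least $1/(1+e^\kappa)$ of
the sojourns has $u>1$. If $u>L/2$, we group the flights of Eq.~(\ref{zigzag}) in
pairs from the first. If $1<u\le L/2$, we require $X_1<1$, which has a fixed
positive probability, and we group them from the second. In both cases the
displacement after $n$ pairs, counted toward the farther end of the interval, is
a random walk $S_n$ with symmetric steps $X-X'$.

Let $\tau$ be the first $n$ with $S_n<0$. Let $\sigma\le\tau$ be the first $n$
such that $S_n\notin[0,L/4]$ or a flight of the $n$th pair exceeds $L/4$. The
first $\sigma-1$ pairs stay inside $(0,L)$, so $\ell\ge\sigma$. On the event
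$\sigma<\tau$ there are two possibilities. The last pair may contain a long
flight, which has probability at most $2\Psi(L/4)\langle\sigma\rangle$. Otherwise
$L/4<S_\sigma\le L/2$. Each step raises the conditional mean of
$1-\cos(\pi S_n/L)$ by at most $\epsilon$, so by optional stopping this has
probability at most $\epsilon\langle\sigma\rangle/[1-\cos(\pi/4)]$, an estimate of
Pruitt's type \cite{pruitt}. With Eq.~(\ref{trunc}) we get
$P(\sigma<\tau)\le C\epsilon\langle\sigma\rangle$. The Sparre Andersen theorem
\cite{feller} gives $P(\tau>M)=\binom{2M}{M}4^{-M}\ge1/(2\sqrt M)$ for every
integer $M\ge1$. Therefore
\begin{equation}
\tfrac12\sqrt M\le\langle\min(\tau,M)\rangle
\le\langle\sigma\rangle+MP(\sigma<\tau)\le(1+CM\epsilon)\langle\sigma\rangle .
\end{equation}
The choice $M=\lceil1/\epsilon\rceil$ proves Eq.~(\ref{rare}).

We now derive Eq.~(\ref{levy}). Fix an integer $n\ge1$, put $k=n\pi/L$, and write
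$\hat\rho_j=\int e^{ikz}d\rho_j$. Equation~(\ref{stat}) with $g=1_j\sin kz$ gives
\begin{equation}
2\,\mathrm{Im}\,\hat\rho_j=\langle1_j(z)\sin kz-1_j(y)\sin ky\rangle
=O(km_jp_j+J_j)=o(p_j).
\label{even}
\end{equation}
Next we take $g(z)=\cos kz-\frac k2m(z)\sin kz$, where $m(z)=m_j$ on the arc $j$.
Replacing $m(y)$ by $m(z)$ in $g(-y)$ affects only crossing flights that start or
end in $B$. Thus Eq.~(\ref{stat}) becomes
\begin{equation}
\mathrm{Re}\sum_j\Lambda_j\hat\rho_j=O(kJ_B),\qquad
\Lambda_j=1-\phi_j(k)+\tfrac12\,ikm_j[1+\phi_j(k)] .
\label{fourier}
\end{equation}
The right-hand side is the push at the border. By Eq.~(\ref{rare}) it is at most
$Cp_B\epsilon_B/(L\epsilon_B^{1/2})$. This is $o(p_B\epsilon_B)$, because
$L^2\epsilon_B\to\infty$ when the variance is infinite. For the left-hand side we
write $\phi=1+ikm+b$, where $b=O(\epsilon)$ by Eq.~(\ref{trunc}). Then
$\Lambda=-b-k^2m^2/2+o(\epsilon)$, while
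$1-|\phi|^2=-2\,\mathrm{Re}\,b-k^2m^2+o(\epsilon)$. Hence
$\mathrm{Re}\,\Lambda_j\simeq n^{\alpha_j}\epsilon_j/2$ and
$\mathrm{Im}\,\Lambda_j=O(\epsilon_j)$.

Consider the measures $\epsilon_j\rho_j/(\epsilon_Ap_A+\epsilon_Bp_B)$ in the angle
$\theta=\pi z/L$. Every sequence $L\to\infty$ has a subsequence along which they
converge weakly to limits $\nu_j$. These are carried by the closed arcs, and their
masses satisfy $|\nu_A|+|\nu_B|=1$. They are even by Eq.~(\ref{even}), and
Eq.~(\ref{fourier}) yields
\begin{equation}
\hat\nu_A(n)=-n^{-\delta}\,\hat\nu_B(n),\qquad n\ge1 .
\label{dual}
\end{equation}
If $\delta=0$, the sum $\nu_A+\nu_B$ is uniform. Each $\nu_j$ is then uniform on
its arc, and $|\nu_A|=|\nu_B|$.

If $\delta>0$, then $\delta<1$, and $R_\delta(\theta)$ is a positive multiple of
$|\theta|^{\delta-1}$ plus a continuous function on $[-\pi,\pi]$ \cite{zygmund}.
Equation~(\ref{dual}) says that
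\begin{equation}
d\nu_A=(|\nu_A|-V)\,\frac{d\theta}{2\pi},\qquad
V(\theta)=\int R_\delta(\theta-\theta')\,d\nu_B(\theta') .
\label{pot}
\end{equation}
We have $\nu_B\ne0$, since otherwise $\nu_A$ would be a uniform probability
carried by half of the circle. Positivity of $\nu_A$ gives $V\le|\nu_A|$ almost
everywhere, and hence everywhere, because $V$ is lower semicontinuous. In
particular, $\nu_B$ has no atoms. Since $\nu_A$ vanishes on $B$, we have
$V=|\nu_A|$ almost everywhere on $B$. To extend this equality to every point of
the closed arc, we average $V$ over a short interval of $B$ that ends at that
point. The averaged kernel is bounded by $C|\theta-\theta'|^{\delta-1}$, so
dominated convergence applies as the interval shrinks.

The probability measure $\nu_*=\nu_B/|\nu_B|$ thus has the constant potential
$|\nu_A|/|\nu_B|$ on $B$. The quadratic form $\mathcal E$ minimized in
Eq.~(\ref{levy}) is the Riesz energy
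$\mathcal E(\nu)=\iint R_\delta(\theta-\theta')\,d\nu\,d\nu$ \cite{kahane}. For any
probability measure $\nu$ of finite energy on $B$, constancy of the potential
gives $\mathcal E(\nu)=\mathcal E(\nu_*)+\mathcal E(\nu-\nu_*)$. So $\nu_*$ is the
unique minimizer, and $|\nu_A|/|\nu_B|=I_\delta$. Parseval's identity gives
$I_0=1$. The minimum does not increase with $\delta$, and
$I_1=-2\ln\sin(\pi/4)=\ln2$, since a half circle has logarithmic capacity
$\sin(\pi/4)$ \cite{ransford}. As the limits do not depend on the subsequence, we
conclude that for all $0\le\delta<1$
\begin{equation}
\epsilon_Ap_A/(\epsilon_Bp_B)\to I_\delta .
\label{turning}
\end{equation}

It remains to pass from turning points to populations. Since $m_j$ is finite,
dominated convergence shows that $\Theta_j/(m_jp_j)$ has the same weak limit as
$\rho_j/p_j$. This limit is even, has no atoms, and is carried by the arc $j$.
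Hence $\Theta_j(1_j)\simeq m_jp_j$. Also $\Theta_B(1_A)=o(p_B)=o(p_A)$, because
$\epsilon_A=O(\epsilon_B)$.

The time spent in $B$ by flights begun in $A$ needs more care, since $p_B$ may be
much smaller than $p_A$. Let $g(z)$ be the distance from $z$ to the arc $A$. This
function is even, so Eq.~(\ref{stat}) gives
$\langle1_A(z)g(y)\rangle=-\Theta_B(g')$. The derivative $g'$ is odd and bounded
and has three discontinuities, so $\Theta_B(g')=o(p_B)$. A flight that starts in
$A$ and is shorter than $L/2$ spends exactly the time $g(y)$ in $B$. By
Eqs.~(\ref{trunc}) and (\ref{turning}), the longer flights contribute at most
$Cp_AL\epsilon_A\le Cp_BL\epsilon_B=o(p_B)$, where we have used $\alpha_B>1$. Thus
$\Theta_A(1_B)=o(p_B)$, and $N(A)/N(B)\simeq m_Ap_A/(m_Bp_B)$. Together with
Eqs.~(\ref{pot}) and (\ref{turning}), this proves Eqs.~(\ref{levy}) and
(\ref{profile}). For a common $\mu\in(2,3]$ we have $m_B/m_A=r$ and
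$\epsilon_B/\epsilon_A\to r^{\mu-1}$, which completes the proof of
Eq.~(\ref{law}).

We turn to the case of two finite variances, where the push must be computed. Let
$x_n$ be the points of Eq.~(\ref{zigzag}), starting with $x_0=u$, and let
$v_n=\pm1$ be the direction of the flight that leaves $x_n$. The variable
$Y_n=x_n+v_nm_j/2-L/2$ changes by $v_n(X_{n+1}-m_j)$ at each flight. Therefore
$Y_n^2-ns_j^2$ is a martingale. Initially $Y_0=u-m_j/2-L/2$, and on leaving through
either end $Y_\ell^2=(L/2+w-m_j/2)^2$. Wald's identity gives the exact relation
\begin{equation}
s_j^2\langle\ell\rangle_j=L\,\langle u+w-m_j\rangle_j
+\langle(w-m_j/2)^2-(u-m_j/2)^2\rangle_j .
\label{wald}
\end{equation}
We must show that the first average converges and that the second is $o(L)$.

For this we use the following facts about the walk with steps $X-X'$
\cite{feller,spitzer}. Its first ladder height $Z$ has mean $s_j$. Let $U$ be the
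renewal measure of $Z$, including the unit mass at the origin. By the renewal
theorem and the positivity of the density of $Z$, the measure $U$ of a unit
interval in $[0,\infty)$ lies between two positive constants. The mean number of
visits to a set $E$, starting from $x>0$ and before leaving $(0,\infty)$, is
$G(x,E)=\int_{[0,x)}U(dt)\,U(E-x+t)$, as one sees by splitting the path at its
minimum. It follows that
\begin{equation}
G(x,[d,d+1])\le C[1+\min(x,d)],
\label{green}
\end{equation}
and that the reverse inequality holds with a constant $c$ when $x,d\ge1$.

Every second turning point of a sojourn belongs to such a walk, and the others are
obtained by adding an independent duration. So the upper bound of
Eq.~(\ref{green}) applies to all the turning points. We may ignore the absorption
at either end of $(0,L)$ when we apply it. A unit interval at distance $d$ from
either end therefore contains, on average, at most $C[1+\min(u,d)]$ turning
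points. Summing over the starting point of the last flight, we obtain
\begin{equation}
P(w>t\,|\,u)\le C\sum_{0\le d\le L}[1+\min(u,d)]\,\Psi_j(d+t),
\label{tail}
\end{equation}
and, on integrating over $t$,
\begin{equation}
\langle w\,|\,u\rangle\le C\,\Phi_j(u),\qquad
\Phi_j(u)=\sum_{d\ge0}[1+\min(u,d)]\,\langle(X-d)_+\rangle_j .
\label{phi}
\end{equation}
Finite variance means that $\sum_d\langle(X-d)_+\rangle_j$ converges. The concave
function $\Phi_j(u)$ is then $o(u)$ at infinity. Averaging over all sojourns and
using Jensen's inequality, we find
$\langle u\rangle\le\langle w\rangle\le C(\Phi_A+\Phi_B)(\langle u\rangle)$. Since
$\langle u\rangle$ is finite, it is bounded uniformly in $L$.

Equation~(\ref{tail}) now gives
$P(w>t)\le C\sum_{d\le L}(\Psi_A+\Psi_B)(d+t)$. This shows that $w$ is uniformly
integrable. It also shows that $\langle u^2\rangle\le\langle w^2\rangle=o(L)$,
because $\langle(X-d)_+^2\rangle_j\to0$ as $d\to\infty$. Finally $P(w>L)\to0$.
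Consecutive sojourns thus lie in opposite portions with probability tending to
one, and $J_A/J_B\to1$.

The density of $w$ in the sojourns of either type is a superposition of translates
of $\psi_j$, and so it obeys Eq.~(\ref{reg}). These densities are uniformly
bounded, equicontinuous and tight. They therefore converge in $L^1$ along
subsequences, and their means converge as well. For bounded $u$, the sojourn in
$(0,L)$ coincides with the one on the half-line with probability tending
uniformly to one. Every limit thus solves Eq.~(\ref{chain}). The solution is
unique: since $Q_j(u,w)\ge\psi_j(u+w)>0$, each kernel strictly reduces the $L^1$
distance between two different probability densities.

Equation~(\ref{wald}) then gives $s_j^2\langle\ell\rangle_j/L\to\omega-m_j$, and
this limit is positive by Eq.~(\ref{rare}). Consequently
\begin{equation}
\frac{p_A}{p_B}\to\frac{s_B^2}{s_A^2}\,\frac{\omega-m_A}{\omega-m_B}.
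\end{equation}
The flights begun in $j$ spend outside $j$ a mean time of at most
$J_j\langle w\rangle_j=O(1/L)$. So again $N(A)/N(B)\simeq m_Ap_A/(m_Bp_B)$, and
Eq.~(\ref{finite}) is proved.

To evaluate $\omega$, consider the quantity $u+w-X_1$ on the half-line. It vanishes
if $X_1>u$. Otherwise it is the sum of the ladder heights needed to descend by
more than $u-X_1$. By Wald's identity,
\begin{equation}
\omega-m_j=\int_0^\infty f_j(u)\,\eta_j(u)\,du,\qquad
\eta_j(u)=s_j\int_0^u\psi_j(t)\,U_j([0,u-t])\,dt .
\label{eta}
\end{equation}
If $\psi_A$ is exponential, its lack of memory gives
$f_B(u)=\lambda e^{-\lambda u}$. Equation~(\ref{eta}) then reads
$\omega-m_B=s_B\langle e^{-\lambda X}\rangle_B/(1-\langle e^{-\lambda Z}\rangle_B)$.
By the Pollaczek--Spitzer formula \cite{wiener},
$1/(1-\langle e^{-\lambda Z}\rangle_B)$ is the exponential factor in
Eq.~(\ref{closed}), which proves that equation.

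If both distributions are exponential, then $\omega=m_A+m_B$ and $D_j=m_j/2$, and
Eq.~(\ref{finite}) reduces to Eq.~(\ref{old}). More generally,
Eq.~(\ref{finite}) has the form of the balance equation postulated in
Ref.~\cite{gmp}. It identifies the spatial windows introduced there, for the
passage from $A$ to $B$ and for the reverse passage, as $\omega-m_B$ and
$\omega-m_A$.

There remain the two limits for $\mu>3$. We put $T_A=1$ and $T_B=r$, so that
$F(r)=r(\omega-m_A)/(\omega-m_B)$. At $r=1$ the stationary distribution on the
circle is uniform, whence $f_j=\Psi/m$ and $\omega=m+s^2/m$. The bounds in
Eqs.~(\ref{tail}) and (\ref{phi}) hold on the half-line, uniformly for $r$ near
one. As $r\to1$ we have $\psi_B\to\psi_A$ in $L^1$, and the sojourns on the
half-line are almost surely finite. Hence $Q_B(u,\cdot)\to Q_A(u,\cdot)$ in $L^1$,
uniformly for bounded $u$. The compactness and uniqueness argument given above then
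shows that $\omega$ is continuous at $r=1$. It follows that
\begin{equation}
F(r)=1+(1+m^2/s^2)(r-1)+o(r-1).
\end{equation}
For Eq.~(\ref{pareto}) we have $m^2/s^2=(\mu-3)/(\mu-1)$, and Eq.~(\ref{weak})
follows.

For $r\to\infty$, let $\bar u_j$ be the mean of $f_j$. Since $\psi_A(0)>0$ and
$U_A([0,x])\asymp1+x$, we have $\eta_A(u)\asymp u$ for all $u>0$. By scaling,
$\eta_B(u)=r\,\eta_A(u/r)\asymp u$, with constants independent of $r$.
Equation~(\ref{eta}) therefore gives $\omega-m_B\asymp\bar u_B$, and in particular
$\bar u_A=m_B+O(\bar u_B)$. Equation~(\ref{phi}) gives
$\bar u_B\le C\Phi_A(\bar u_A)$. Since $\Phi_A$ is concave and sublinear, we
deduce that $\bar u_A\simeq m_B$ and $\bar u_B\le C\Phi_A(r)=o(r)$. Here
$\langle(X-d)_+\rangle_A\asymp(1+d)^{2-\mu}$, so $\Phi_A(r)$ is of order
$r^{4-\mu}$, $\ln r$ or $1$, according to whether $\mu<4$, $\mu=4$ or $\mu>4$.

For the matching lower bound, note that the depth in $B$ is less than $r$ with
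probability tending to one, by Markov's inequality. The next flight exceeds $2r$
with a fixed positive probability. Hence the depth in $A$ exceeds $r$ with
probability at least $c$, and the first flight from there is shorter than one with
a further fixed probability. From a point $x$ of the walk with steps $X-X'$, the
next pair of flights contributes
$\langle(X'-X-x)_+\rangle_A\ge c(1+x)^{2-\mu}$ to the mean overshoot. The lower
bound on $G$ then yields
\begin{equation}
\bar u_B\ge c\sum_{1\le d\le r-1}d\,(1+d)^{2-\mu}\asymp\Phi_A(r).
\end{equation}
Thus $\omega-m_B\asymp\Phi_A(r)$ and $\omega-m_A\asymp r$. We obtain
$F(r)\asymp r^2/\Phi_A(r)$, which is Eq.~(\ref{strong}).

In conclusion, the populations measure the relative trajectory entropy only when
the shape of the waiting time distribution is known. For a common index
$2<\mu\le3$ the reading is as simple as in the Poisson case:
$h_E(A)/h_E(B)=F^{1/(\mu-2)}$. For different shapes the entropy ratio does not
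determine the effect. With equal means and finite variances,
Eq.~(\ref{finite}) gives $s_B^2/s_A^2$. For instance, an exponential in $A$ and an
inverse power law of the same mean in $B$ give the ratio $(\mu-1)/(\mu-3)$,
although the two external entropies coincide. In the L\'evy regime with
$\delta>0$, Eq.~(\ref{levy}) shows that a large box sends almost all the particles
into the portion with the lighter tail, even if that portion has the smaller
entropy. When a mean diverges, the entropy contrast can be infinite and the effect
is absent, since the long flights sweep the whole box evenly.

Finally, we indicate what is left open. Equations~(\ref{finite}) and (\ref{levy})
are limit laws, and we have not estimated how fast they are approached. Their
proof uses the regularity condition of Eq.~(\ref{reg}) and, when the variance is
infinite, an asymptotically pure power tail. The constant $I_\delta$ is determined
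by a variational problem rather than in closed form. For unequal finite-variance
distributions we have an explicit formula for $\omega$ only when one of them is
exponential. With three or more tail indices, Eq.~(\ref{dual}) would couple several
Riesz kernels, and the argument given here does not decide whether its solution is
unique.

\end{document}
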